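\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times, amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inter}{\operatorname{int}}

\numberwithin{equation}{section}

\begin{document}

\title{Euler--Mellin integrals and Mellin transforms of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
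We give a short proof of the theorem of Berkesch, Forsg{\aa}rd, and Passare that an Euler--Mellin integral is an entire function times a product of Gamma functions indexed by the facets of a Newton polytope. One change of variables turns the integral into the Mellin transform of a test function, with one variable for each facet. Both convergence and continuation are read off from this formula, with no decay estimate, no recursion on Newton polytopes, and no subdivision of the domain.
\end{abstract}

\maketitle
\parskip=1ex
\parindent0pt

\section{Introduction}
\label{sec:intro}

The evaluation of the Beta integral by Poisson and Jacobi (see \cite[\S1.1]{AAR}) starts from
\[
\Gamma(s)\Gamma(t-s)=\int_0^\infty\!\!\int_0^\infty y_1^{s}\,y_2^{t-s}\,e^{-(y_1+y_2)}\,\frac{dy_1\,dy_2}{y_1y_2}
\]
and separates the variables by a substitution such as $z=y_1/y_2$, $u=y_1+y_2$. Any other function of $u$ can take the place of the exponential. If $\psi$ has integral $1$ over $(0,\infty)$, then for $0<\Re s<\Re t$ the same substitution gives
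\begin{equation}\label{eq:beta}
\int_0^\infty \frac{z^s}{(1+z)^t}\,\frac{dz}{z}
=\int_0^\infty\!\!\int_0^\infty y_1^{s}\,y_2^{t-s}\,
\frac{\psi(y_1+y_2)}{(y_1+y_2)^{t-1}}\,\frac{dy_1\,dy_2}{y_1y_2}.
\end{equation}
Now take $\psi$ smooth, with compact support in $(0,\infty)$. The right side of \eqref{eq:beta} is then the Mellin transform of a test function on the closed quadrant. It is therefore $\Gamma(s)\Gamma(t-s)$ times an entire function, and we know this without evaluating anything.

We show in Theorem~\ref{thm:test} that a formula like \eqref{eq:beta} holds for the general Euler--Mellin integral \eqref{eq:EM}. The main theorem of Berkesch, Forsg{\aa}rd, and Passare \cite[Thm.~2.4]{BFP}, restated below as Theorem~\ref{thm:main}, follows in a few lines. Their convergence theorem \cite[Thm.~2.2]{BFP} is obtained along the way. Coefficients and exponents are complex, and the Newton polytope need not be simple.

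Two methods have been used for this continuation. The proof in \cite{BFP} extends that of Nilsson and Passare \cite{NP} and has two stages. An exponential bound for the integrand, proved in \cite{NP} by induction on the dimension, gives convergence. The domain of convergence is then enlarged by integrating by parts along one facet normal at a time, keeping track of the supports of the new numerators and of the accumulated linear factors. For positive coefficients, the first stage is shortened in \cite[\S1.2]{MMT}, where the continuation is quoted without proof. Also for positive coefficients, P\~oldaru \cite[\S2]{Pol} writes the second stage in closed form and estimates the result on a simplicial refinement of the normal fan.

The other method is sector decomposition \cite{KU,Sch}; see \cite[\S2.4]{Bor} for its use in continuation. One triangulates the normal fan, transforms the integral over each cone into an integral over a cube, and continues the pieces separately. To obtain just the Gamma factors of Theorem~\ref{thm:main}, one takes a triangulation without new rays. The toric version of this method, due to Schultka \cite{Sch}, is the work closest to ours. We use the same homogeneous coordinates \cite{Cox}, and Lemma~\ref{lem:nonzero} is an elementary form of the fact, shown in \cite{Sch}, that the closure of the zero set misses the nonnegative part of the toric variety. The difference is that we never descend to charts. We integrate over all homogeneous coordinates at once, so that neither the fan nor a triangulation appears.

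The remaining ingredients are classical. The change of variables is Birch's theorem \cite{Bir}, familiar in toric geometry from the moment map (see \cite{Gui}); its short proof is included as Lemma~\ref{lem:birch}. Inserting a factor of integral $1$ to pass from a quotient to the space above it is the device of Faddeev and Popov \cite{FP}. The last step is the usual continuation of $y_+^{\lambda-1}/\Gamma(\lambda)$ \cite[Ch.~I, \S3]{GS}. What we add is the observation that Birch's map has a polynomial Jacobian with respect to $dy/y$, so that these ingredients combine to produce a function that is smooth up to the boundary of the orthant. We are not aware of an earlier occurrence of the resulting formula \eqref{eq:test}.

\subsection*{Outline}
The whole proof is in \S\ref{sec:main}, and it relies on none of the works cited above. The later sections illustrate the formula. We let the coefficients and the domain of integration vary in \S\ref{sec:coamoebas}, and in \S\ref{sec:example} we recompute the rank-jumping example of \cite{BFP}.

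\section{Convergence and continuation in facet variables}
\label{sec:main}

Let $f_i=\sum_\alpha c_{i,\alpha}z^\alpha$, for $1\le i\le m$, be nonzero complex Laurent polynomials in $z_1,\dots,z_n$, with Newton polytopes $\Delta_{f_i}$. Their product $f$ has Newton polytope $\Delta_f=\Delta_{f_1}+\dots+\Delta_{f_m}$. We write $\RR_+=(0,\infty)$, $\NN=\{0,1,2,\dots\}$, and $\one=(1,\dots,1)$. Powers are in multi-index notation, and $\exp$ and $\log$ act on vectors coordinatewise.

\begin{dfn}[\cite{NP}]\label{def:cnv}
We call $f_i$ \emph{completely nonvanishing} on a set $X$ if none of the truncations $(f_i)_G:=\sum_{\alpha\in G}c_{i,\alpha}z^\alpha$ has a zero in $X$. Here $G$ runs over the nonempty faces of $\Delta_{f_i}$, including $\Delta_{f_i}$ itself.
\end{dfn}

Throughout this section, each $f_i$ is completely nonvanishing on $\RR^n_+$, and $\dim\Delta_f=n$. We fix a continuous logarithm of each $f_i$ on $\RR_+^n$ and use it to define $f^t=f_1^{t_1}\cdots f_m^{t_m}$. For $(s,t)\in\CC^{n}\times\CC^m$, the \emph{Euler--Mellin integral} is
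\begin{equation}\label{eq:EM}
M_f(s,t):=\int_{\RR^n_+}\frac{z^s}{f(z)^t}\,\frac{dz}{z}
=\int_{\RR^n}\frac{e^{\<s,x\>}}{f(e^x)^t}\,dx,
\qquad\text{where }\ \frac{dz}{z}=\frac{dz_1\cdots dz_n}{z_1\cdots z_n}.
\end{equation}

Given nonzero vectors $\mu_1,\dots,\mu_N\in\ZZ^n$, put
\[
\nu_k^i:=\min_{\alpha\in\Delta_{f_i}}\<\mu_k,\alpha\>,\qquad
\nu_k:=(\nu_k^1,\dots,\nu_k^m),\qquad
\ell_k(s,t):=\<\mu_k,s\>-\<\nu_k,t\>,
\]
and $\ell:=(\ell_1,\dots,\ell_N)$. We fix any choice of the $\mu_k$ for which
\begin{equation}\label{eq:facets}
\Delta_f=\{\sigma\in\RR^n\mid \ell_k(\sigma,\one)\ge0\text{ for all }k\},
\end{equation}
for instance the primitive inner normals of the facets of $\Delta_f$. For $q\in\NN$, let
\[
\Omega_q:=\{(s,t)\in\CC^{n+m}\mid \Re\ell_k(s,t)>-q\text{ for all }k\}.
\]
If $\tau\in\RR^m_+$, the nonconstant affine functions $\ell_k(\,\cdot\,,\tau)$ are nonnegative on $\sum_i\tau_i\Delta_{f_i}$, hence positive on its interior. So $\Omega_0$ contains the nonempty tube domain of \cite[Thm.~2.2]{BFP}, which is given by $\tau=\Re t\in\RR_+^m$ and $\Re s\in\inter(\sum_i\tau_i\Delta_{f_i})$.

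We now attach a variable $y_k$ to each inequality in \eqref{eq:facets}. Let $\mu$ be the $n\times N$ matrix with columns $\mu_k$, and set $y^\mu:=\exp(\mu\log y)\in\RR_+^n$ for $y\in\RR_+^N$. With $\nu^i:=(\nu_1^i,\dots,\nu_N^i)$ and $e_i$ the $i$th unit vector of $\RR^m$, we have
\begin{equation}\label{eq:homog}
f_i(y^\mu)=y^{\nu^i}F_i(y),\qquad\text{where }\ F_i(y):=\sum_\alpha c_{i,\alpha}\,y^{\ell(\alpha,e_i)}.
\end{equation}
The exponents $\ell(\alpha,e_i)$ lie in $\NN^N$, so $F_i$ is a polynomial.

Because $\Delta_f$ is bounded, $\sigma=0$ is the only vector with $\<\mu_k,\sigma\>\ge0$ for all $k$. Hence $\mu$ has rank $n$, and its row space $(\ker\mu)^\perp$ meets $\RR_{\ge0}^N$ only at the origin. Choose a real $(N-n)\times N$ matrix $B$ with
\[
\ker B=(\ker\mu)^\perp,
\]
and put $b:=B\ell(0,\one)$. By \eqref{eq:facets}, the map $\sigma\mapsto\ell(\sigma,\one)$ carries $\Delta_f$ onto
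\[
P:=\{y\in\RR^N_{\ge0}\mid By=b\}.
\]

\begin{lem}\label{lem:nonzero}
The polynomials $F_i$ have no zeros on $P$.
\end{lem}
\begin{proof}
Write $y\in P$ as $\sum_i\ell(\sigma_i,e_i)$ with $\sigma_i\in\Delta_{f_i}$. All summands lie in $\RR^N_{\ge0}$, so the face
\[
G:=\{\alpha\in\Delta_{f_i}\mid \ell_k(\alpha,e_i)=0\text{ whenever }y_k=0\}
\]
contains $\sigma_i$ and is nonempty. The terms of $F_i$ that survive at $y$ are those with $\alpha\in G$. If $\tilde y\in\RR^N_+$ is obtained from $y$ by changing each zero to $1$, then $F_i(y)=\tilde y^{-\nu^i}(f_i)_G(\tilde y^\mu)\neq0$.
\end{proof}

\begin{lem}[Birch's theorem]\label{lem:birch}
The map $y\mapsto(x,u)=(\mu\log y,\,By)$ is a diffeomorphism from $\RR^N_+$ onto $\RR^n\times B(\RR_+^N)$. Moreover, $dx\,du=J(y)\,dy/y$ for a polynomial $J$.
\end{lem}
\begin{proof}
Write $y=e^w$, and fix $x\in\RR^n$ and $a\in\RR_+^N$. The function $\sum_k(e^{w_k}-a_kw_k)$ is strictly convex and tends to $+\infty$ with $|w|$. Its restriction to the affine space $\{\mu w=x\}$ thus has exactly one critical point. Being critical means that $e^w-a\in(\ker\mu)^\perp$, that is, $By=Ba$. This proves bijectivity.

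The derivative of $(x,u)$ with respect to $w$ is the square matrix $\left[\begin{smallmatrix}\mu\\ B\diag(y)\end{smallmatrix}\right]$, whose determinant is a polynomial in $y$. If $v$ is in its kernel, then $v\in\ker\mu$ and $\diag(y)v\in(\ker\mu)^\perp$, so $\sum_ky_kv_k^2=0$ and $v=0$. The determinant is therefore nonzero and of constant sign on $\RR_+^N$, and we take $J$ to be this sign times the determinant.
\end{proof}

By a \emph{test function} we mean a function on $\RR^N_{\ge0}$ that is smooth up to the boundary and has compact support. A family $(\varphi_t)_{t\in\CC^m}$ of test functions is \emph{entire} if the supports lie in one compact set and each derivative $\partial_y^\gamma\varphi_t(y)$, $\gamma\in\NN^N$, is continuous in $(y,t)$ and entire in $t$.

\begin{thm}\label{thm:test}
The integral \eqref{eq:EM} converges absolutely and is analytic on $\Omega_0$, where
\begin{equation}\label{eq:test}
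M_f(s,t)=\int_{\RR^N_+}y^{\ell(s,t)}\,\varphi_t(y)\,\frac{dy}{y}
\end{equation}
for an entire family of test functions $\varphi_t$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:nonzero}, the polytope $P$ has a bounded open convex neighborhood $U\subset\RR^N$ on whose closure no $F_i$ vanishes. Each $F_i$ has a smooth logarithm on $U$. By \eqref{eq:homog}, we can choose it equal to $\log f_i(y^\mu)-\<\nu^i,\log y\>$ on the convex set $U\cap\RR^N_+$.

Since $\ker B\cap\RR^N_{\ge0}=\{0\}$, the sets $K_\varepsilon:=\{y\in\RR_{\ge0}^N\mid |By-b|\le\varepsilon\}$ are compact. They decrease to $P$ as $\varepsilon\to0$, so $K_\varepsilon\subset U$ for some $\varepsilon>0$. An interior point of $\Delta_f$ gives a point of $P\cap\RR_+^N$, so $b$ lies in the open set $B(\RR^N_+)\subseteq\RR^{N-n}$. Choose a smooth function $\psi\ge0$ of integral $1$, supported in this open set and within distance $\varepsilon$ of $b$. Then
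\begin{equation}\label{eq:phi}
\varphi_t(y):=\frac{\psi(By)\,J(y)}{F_1(y)^{t_1}\cdots F_m(y)^{t_m}},\qquad y\in U\cap\RR^N_{\ge0},
\end{equation}
vanishes outside $K_\varepsilon$, and its extension by zero is an entire family of test functions.

Multiply \eqref{eq:EM} by $1=\int\psi(u)\,du$ and substitute $(x,u)=(\mu\log y,By)$. Lemma~\ref{lem:birch} and \eqref{eq:homog} give
\[
M_f(s,t)=\int_{\RR^n\times B(\RR^N_+)}\frac{e^{\<s,x\>}}{f(e^x)^t}\,\psi(u)\,dx\,du
=\int_{\RR^N_+}y^{\ell(s,t)}\,\varphi_t(y)\,\frac{dy}{y}.
\]
The same equalities hold with the integrands replaced by their absolute values. The last integral converges absolutely and locally uniformly when all $\Re\ell_k>0$, which justifies the computation and proves analyticity.
\end{proof}

\begin{example}\label{ex:pyramid}
For $f=1+z$ we may take $\mu=(1,-1)$ and $B=(1,1)$. Then $F=J=y_1+y_2$, and \eqref{eq:test} is \eqref{eq:beta}. For a polytope that is not simple, let $f=c_1+c_2z_1+c_3z_2+c_4z_1z_2+c_5z_3$, so that $\Delta_f$ is a square pyramid. Here
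\begin{gather*}
y^\mu=\Big(\frac{y_1}{y_3},\frac{y_2}{y_4},\frac{y_5}{y_3y_4}\Big),\qquad
By=(y_1+y_3+y_5,\ y_2+y_4+y_5),\\
F=c_1y_3y_4+c_2y_1y_4+c_3y_2y_3+c_4y_1y_2+c_5y_5,\\
J=(y_1+y_3+y_5)(y_2+y_4+y_5)-y_5^2.
\end{gather*}
The apex, where four facets meet, is the point $(0,0,0,0,1)$ of $P$. The polynomial $J$ vanishes there, but this does not affect the smoothness of \eqref{eq:phi}.
\end{example}

The main theorem is now a statement about test functions.

\begin{thm}[{\cite[Thm.~2.4]{BFP}}]\label{thm:main}
Let $f_1,\dots,f_m$ be completely nonvanishing on $\RR^n_+$, let $\dim\Delta_f=n$, and let $\mu_k,\nu_k$ be as in \eqref{eq:facets}. Then there is an entire function $\Phi_f$ on $\CC^{n+m}$ such that
\begin{equation}\label{eq:main}
M_f(s,t)=\Phi_f(s,t)\prod_{k=1}^N\Gamma(\<\mu_k,s\>-\<\nu_k,t\>)
\end{equation}
on $\Omega_0$. The right side continues $M_f$ meromorphically to $\CC^{n+m}$.
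\end{thm}
\begin{proof}
Abbreviate $\ell=\ell(s,t)$ and $\partial_k=\partial/\partial y_k$. For $q\in\NN$, the function
\begin{equation}\label{eq:Phi}
\Phi_q(s,t):=\int_{\RR^N_+}\Bigg(\prod_{k=1}^N\frac{(-1)^q\,y_k^{\ell_k+q-1}}{\Gamma(\ell_k+q)}\Bigg)\,(\partial_1\cdots\partial_N)^q\varphi_t(y)\,dy
\end{equation}
is analytic on $\Omega_q$, since the integral converges locally uniformly there. For a test function $g$ of one variable and $\Re\lambda>0$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^\infty\frac{r^{\lambda-1}}{\Gamma(\lambda)}\,g(r)\,dr=-\int_0^\infty\frac{r^{\lambda}}{\Gamma(\lambda+1)}\,g'(r)\,dr.
\end{equation}
Using this once in each variable, we find that $\Phi_q=\Phi_{q+1}$ on $\Omega_q$. The sets $\Omega_q$ increase to $\CC^{n+m}$, so the $\Phi_q$ define one entire function $\Phi_f$. For $q=0$, Theorem~\ref{thm:test} gives \eqref{eq:main}.
\end{proof}

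\begin{remark}\label{rem:facets}
Condition \eqref{eq:facets} is the case $\tau=\one$ of the presentation of $\sum_i\tau_i\Delta_{f_i}$ to which \cite[Thm.~2.4]{BFP} refers. In \cite{BFP} the $\mu_k$ are collected from the summands $\Delta_{f_i}$. For $n\ge3$ that list may have to be enlarged for the presentation to hold; the sum of a tetrahedron and its negative, for example, has $14$ facets.

No facet can be left out of \eqref{eq:main}. Indeed, take positive coefficients, $t=\one$, and $\sigma$ in the relative interior of a facet with inner normal $\eta$. Then $e^{\<\sigma,x\>}/f(e^x)$ is bounded below by a positive constant within distance $1$ of the ray $-\RR_+\eta$. By Fatou's lemma, $M_f(s,\one)\to\infty$ as $s\to\sigma$ in $\inter\Delta_f$, while $\Gamma(\ell_k(s,\one))$ stays bounded unless $\mu_k\in\RR_+\eta$.
\end{remark}

\begin{remark}\label{rem:values}
Suppose that $\ell_k(s,t)=-j$ with $j\in\NN$. By \eqref{eq:parts}, the operation performed on the variable $y_k$ in \eqref{eq:Phi} is the same for all $q>j$. Taking $q=j+1$ shows that it is $g\mapsto(-1)^jg^{(j)}(0)$.

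In particular, let $I$ be a set of indices such that the functions $\ell_k(\,\cdot\,,\one)$, $k\in I$, have no common zero on $\Delta_f$. Then $U$ can be chosen disjoint from the subspace $\{y_k=0\text{ for }k\in I\}$. It follows that $\Phi_f(s,t)=0$ whenever $\ell_k(s,t)\in-\NN$ for all $k\in I$.
\end{remark}

\section{Coefficients and coamoebas}
\label{sec:coamoebas}

In the hypergeometric applications of \cite{BFP}, the coefficient vector $c=(c_{i,\alpha})$ varies while the supports stay fixed. Since $c$ enters \eqref{eq:phi} only through the $F_i$, this dependence is easy to control. We display it by writing $f_i(z;c)$, $F_i(y;c)$, and $\Phi_f(s,t,c)$. For $w\in\CC^n$, let $e^w\cdot c:=(e^{\<\alpha,w\>}c_{i,\alpha})$.

\begin{pro}\label{pro:coeff}
Suppose that the hypotheses of Theorem~\ref{thm:main} hold at $c=c^0$. Then $c^0$ has a neighborhood $W$ such that, with logarithms continued from $c^0$, the function $\Phi_f(s,t,c)$ is analytic on $\CC^{n+m}\times W$. For $w\in\CC^n$ near $0$,
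\begin{equation}\label{eq:torus}
e^{\<s,w\>}\,\Phi_f(s,t,e^w\cdot c^0)=\Phi_f(s,t,c^0).
\end{equation}
\end{pro}
\begin{proof}
Choose $U$ and $\psi$ for $c^0$. Let $W$ be a ball about $c^0$ on which no coefficient vanishes and
\[
\big|F_i(y;c)/F_i(y;c^0)-1\big|<1/2\qquad\text{for all $i$ and all $y\in U$.}
\]
By Lemma~\ref{lem:birch}, every $z\in\RR^n_+$ equals $y^\mu$ for some $y\in P\cap\RR_+^N$. The same bound thus holds for $f_i(z;c)/f_i(z;c^0)$, and the principal logarithms of these quotients continue our branches to $W$. Complete nonvanishing was used in \S\ref{sec:main} only to keep the zeros of the $F_i$ out of $U$. Hence \eqref{eq:phi} and \eqref{eq:Phi} are valid on $W$ with a fixed $\psi$, and they are analytic in $c$.

For small real $w$ we have $f_i(e^x;e^w\cdot c^0)=f_i(e^{x+w};c^0)$, and the logarithms agree by continuity in $w$. Translating $x$ in \eqref{eq:EM} proves \eqref{eq:torus} for such $w$ and for $(s,t)\in\Omega_0$. The identity theorem gives the general case.
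\end{proof}

Now let $\theta\in\RR^n$ be such that the $f_i$ are completely nonvanishing on $\Arg^{-1}(\theta)=\{e^{x+\mathrm{i}\theta}\mid x\in\RR^n\}$. By \cite[Prop.~3.1]{BFP}, these $\theta$ form the complement of the closure of the coamoeba of $f$. The integral of $z^sf(z)^{-t}\,dz/z$ over $\Arg^{-1}(\theta)$ is $e^{\mathrm{i}\<s,\theta\>}$ times the integral \eqref{eq:EM} with coefficients $e^{\mathrm{i}\theta}\cdot c$. Theorem~\ref{thm:main} therefore applies to it. Taking $w$ imaginary in \eqref{eq:torus} shows that it is locally constant in $\theta$, which recovers \cite[Thm.~3.2]{BFP}.

\section{A rank-jumping example}
\label{sec:example}

Let $f=c_1+c_2z+c_3z^3+c_4z^4$ be completely nonvanishing on $\RR_+$. The associated $A$-hypergeometric system has a rank jump at the parameter corresponding to $(s,t)=(-2,-1)$ \cite{ST}. In \cite[\S6]{BFP}, its Laurent solutions $c_2^2/c_1$ and $c_3^2/c_4$ are extracted from $\Phi_f$ after five integrations by parts. They can also be read off from \eqref{eq:Phi}.

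With $\mu=(1,-1)$ and $B=(1,1)$, we have $\ell=(s,4t-s)$ and
\[
\varphi_t(y)=\frac{\chi(y_1+y_2)}{(c_1y_2^4+c_2y_1y_2^3+c_3y_1^3y_2+c_4y_1^4)^t},
\qquad\text{where }\ \chi(r):=r\psi(r).
\]
Since $\ell(-2,-1)=(-2,-2)$ and $\varphi_t$ vanishes near the origin, Remark~\ref{rem:values} gives $\Phi_f(-2,-1)=0$.

Next, expand $f(z)^{-t}=a_0+a_1z+a_2z^2+\cdots$ at $z=0$. As $f$ has no quadratic term, $2a_2=t(t+1)c_2^2c_1^{-t-2}$. On the line $\ell_1=-2$, Remark~\ref{rem:values} gives
\begin{align*}
\Phi_f(-2,t)&=\frac1{\Gamma(4t+2)}\int_0^\infty r^{4t+1}\,(\partial_1^2\varphi_t)(0,r)\,dr\\
&=\frac1{\Gamma(4t+2)}\int_0^\infty\big(a_0\,r\chi''(r)+2a_1\chi'(r)+2a_2\psi(r)\big)\,dr.
\end{align*}
The first two terms integrate to zero, because $\chi$ has compact support in $\RR_+$. The line $\ell_2=-2$ is treated by exchanging $y_1$ and $y_2$, and we obtain
\[
\Phi_f(-2,t)=\frac{t(t+1)}{\Gamma(4t+2)}\,\frac{c_2^2}{c_1^{t+2}}
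\qquad\text{and}\qquad
\Phi_f(4t+2,t)=\frac{t(t+1)}{\Gamma(4t+2)}\,\frac{c_3^2}{c_4^{t+2}}.
\]
The two lines cross at $(-2,-1)$. The leading terms of $\Phi_f$ along them are $-8(t+1)^2\,c_2^2/c_1$ and $-8(t+1)^2\,c_3^2/c_4$, so each facet of $\Delta_f$ contributes one of the two Laurent solutions.

\end{document}
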